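\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ZZ}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}

\title{Characterization of Ideal-Adic Completions and Homomorphic Images of Noetherian UFDs}
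\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Noetherian domain is isomorphic to $A/xA$ for some Noetherian unique factorization domain $A$, and that every connected Noetherian ring containing a field is the quotient of a Noetherian UFD by a regular sequence of length two. These results follow from a complete characterization of the ideal-adic completions of Noetherian domains and of Noetherian UFDs, which extends theorems of Lech and Heitmann from the maximal ideal of a local ring to any ideal of any Noetherian ring. In particular, the entire prime spectrum of any Noetherian domain occurs as a closed subset of codimension one in the spectrum of a Noetherian UFD. We also construct a reduced one-dimensional local ring of mixed characteristic that is not a homomorphic image of any Noetherian domain.
\end{abstract}

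\section{Introduction}

A Noetherian domain is a \textit{unique factorization domain} (UFD) when each of its height one prime ideals is principal. It has long been unclear how much this condition says about the rest of the ring, and chains of prime ideals have served as the main test case. Nagata \cite{nagata} found a noncatenary Noetherian domain in 1956, and Heitmann \cite{heitmann79} showed in 1979 that every finite poset occurs as a saturated subset of the spectrum of a Noetherian domain. A normal noncatenary example was given by Ogoma \cite{ogoma} in 1980, and a factorial one by Heitmann \cite{heitmann93} in 1993. Avery, Booms, Kostolansky, Loepp and Semendinger \cite{avery} then determined the completions of all noncatenary local UFDs. More recently, Colbert and Loepp \cite{colbert} embedded every finite poset as a saturated subset in the spectrum of a Noetherian UFD, and Baron and Loepp \cite{baron} determined when this can be done without raising the dimension. Bonat and Loepp \cite{bonat} asked what happens for countably infinite posets, and realized certain infinite families of noncatenary chains.

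We show that these examples reflect a general fact: \textit{every Noetherian domain $B$ is isomorphic to $A/xA$, where $A$ is a Noetherian UFD, $x$ is a prime element lying in every maximal ideal, and $A[1/x]$ is regular} (Theorem \ref{quotient}). There is no hypothesis on the dimension, characteristic, cardinality or formal fibers of $B$, and $B$ need not be local. With two equations in place of one, the same holds for every connected Noetherian ring that contains a field or is torsion-free over $\ZZ$. With more equations, $A$ can be made to satisfy Serre's conditions $(R_n)$ and $(S_n)$ for any given $n$. This should be compared with Kawasaki's theorem \cite{kawasaki} that a local ring is a homomorphic image of a Cohen--Macaulay local ring exactly when it is universally catenary with Cohen--Macaulay formal fibers. Some hypothesis on the integers is needed: in Theorem \ref{counter} we give a reduced local ring of dimension one that is not a homomorphic image of any Noetherian domain.

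The positive results come from our second main theorem, a characterization of the $I$-adic completions of Noetherian UFDs for an arbitrary ideal $I$ (Theorem \ref{iffufd}), and from its analogue for domains (Theorem \ref{iffdomain}). For the maximal ideal of a local ring, these characterizations are due to Heitmann \cite{heitmann93,heitmann94} and Lech \cite{lech}. Our proofs do not use the local results. The closest precedents we know for the theorem on quotients are the constructions in \cite{avery,baron,bonat,colbert}, which pass from suitable local rings to local UFDs while retaining finitely or countably many chosen prime ideals. For realizations of zero-dimensional rings as quotients of special domains, see \cite{heitmann74,zhang,zhangqi}.

All rings are commutative with unity, and local rings are Noetherian. A ring is \textit{connected} if its spectrum is nonempty and connected. An element is \textit{regular} if it is not a zero divisor. We write $\Jac(R)$ for the Jacobson radical of $R$ and $V(I)$ for the set of prime ideals containing $I$. We say that $R$ is \textit{regular outside $V(I)$} if $R_P$ is a regular local ring for every prime $P\notin V(I)$.

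\section{Characterizing Ideal-Adic Completions of Noetherian Domains}

\subsection{Background}

Lech \cite[Theorem 1]{lech} proved that a complete local ring other than a field is the completion of a local domain if and only if it has positive depth and the nonzero elements of its prime subring are regular. Outside the local case a condition on cardinalities also appears.

\begin{defn}\label{admissible}
A nonzero Noetherian ring $R$ is \textit{admissible} if
\begin{enumerate}
\item[(A1)] every nonzero element of the prime subring $\Pi$ of $R$ is regular in $R$, and
\item[(A2)] $|R|\leq |R/M|^{\aleph_0}$ for every maximal ideal $M$ of $R$.
\end{enumerate}
\end{defn}

Condition (A1) says that $\Pi$ is $\ZZ$ or $\mathbb F_p$ and that $R$ is flat over $\Pi$. It holds if $R$ is a domain or contains a field. Condition (A2) passes to homomorphic images. It is well known for domains (see \cite{kearnes}), and it is a restriction only for disconnected rings.

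\begin{lemma}\label{cardinality}
\begin{enumerate}
\item[(i)] Every connected Noetherian ring satisfies \textnormal{(A2)}. In particular, every Noetherian domain is admissible.
\item[(ii)] Let $J$ be a proper ideal of a Noetherian ring $R$. If $R$ satisfies \textnormal{(A1)} and $R/J$ satisfies \textnormal{(A2)}, then the $J$-adic completion of $R$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P\subseteq M$ be a prime and a maximal ideal of a connected Noetherian ring $R$. By Krull's Intersection Theorem, $R/P$ embeds in its $M$-adic completion, which has at most $|R/M|^{\aleph_0}$ elements. Hence $|R/P|^{\aleph_0}=|R/M|^{\aleph_0}$. The infinite cardinal $|R/P|^{\aleph_0}$ is therefore constant on each irreducible component of $\Spec R$, and so on all of $\Spec R$. It bounds $|R|$, because $R$ has a finite filtration with factors of the form $R/P$.

(ii) The completion is nonzero and flat over $R$, so it satisfies (A1). It has at most $|R/J|^{\aleph_0}$ elements, and its residue fields at maximal ideals are those of $R/J$. Thus it satisfies (A2).
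\end{proof}

We will repeatedly replace a ring by another with the same completion, so we fix some language for this.

\begin{defn}
A \textit{pair} $(R,I)$ consists of a nonzero Noetherian ring $R$ and an ideal $I\subseteq\Jac(R)$. Pairs $(R,I)$ and $(R',I')$ are \textit{equivalent} if there is an isomorphism from the $I$-adic completion $\widehat R$ to the $I'$-adic completion $\widehat{R'}$ taking $I\widehat R$ onto $I'\widehat{R'}$. If $T$ is $I$-adically complete, we call $(T,I)$ a \textit{completion} of a Noetherian ring $A$ if, for some ideal $\fa$ of $A$, there is an isomorphism from the $\fa$-adic completion $\widehat A$ to $T$ taking $\fa\widehat A$ onto $I$.
\end{defn}

In the last situation we may localize $A$ at $1+\fa$ without changing the completion, and then $(A,\fa)$ is a pair equivalent to $(T,I)$.

\begin{lemma}\label{transfer}
Let $(R,I)$ and $(R',I')$ be equivalent pairs. Suppose that the ideals $J\supseteq I$ and $J'\supseteq I'$ correspond under the resulting isomorphism $R/I\cong R'/I'$.
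\begin{enumerate}
\item[(i)] If $J\subseteq\Jac(R)$, then $(R,J)$ and $(R',J')$ are equivalent pairs.
\item[(ii)] If $J$ is prime, then $R_J$ and $R'_{J'}$ have isomorphic completions. Hence they have the same dimension and depth, and one is regular if and only if the other is.
\item[(iii)] If $J$ can be generated by $n$ elements, then so can $J'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have compatible isomorphisms $R/I^m\cong R'/I'^m$ that match $J$ with $J'$. Since $I^m\subseteq J^m$, they induce compatible isomorphisms $R/J^m\cong R'/J'^m$. Every maximal ideal of $R'$ contains $I'$, so (i) follows, and (ii) follows by localizing. The case $m=2$ gives $J/IJ\cong J'/I'J'$, so (iii) follows from Nakayama's Lemma.
\end{proof}

\subsection{Avoiding Cosets of Prime Ideals}

Like Heitmann \cite{heitmann93}, we will adjoin elements that are transcendental modulo many prime ideals at once. For complete local rings, such elements are supplied by the avoidance lemmas of \cite{heitmann93} and \cite{sharp}. The uncountable version uses representatives of the residue field, whose differences are units. A ring with infinitely many maximal ideals has no evident set of this kind, and the purpose of this subsection is to find a substitute. Our first lemma is a special case of a result of Bass \cite{bass} on descending chains of ideals.

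\begin{lemma}\label{countable}
In a Noetherian ring, the intersection of any family of prime ideals is the intersection of a countable subfamily.
\end{lemma}

\begin{proof}
If this failed, we could recursively construct an uncountable chain of radical ideals. For a radical ideal $J$, let $m_h(J)$ be the set of minimal primes of $J$ that have height $h$. Suppose $J'\subsetneq J$ are radical, and let $h$ be least with $m_h(J)\neq m_h(J')$. Each $P\in m_h(J)$ contains a minimal prime $P'$ of $J'$. If $P'\neq P$, then $\height P'<h$, so $P'$ is a minimal prime of $J$ as well, which is impossible. Thus $m_h(J)\subsetneq m_h(J')$. It follows that distinct members of a chain give distinct sequences $(|m_h(J)|)_{h\geq0}$. These are finitely supported sequences of integers, so the chain is countable.
\end{proof}

\begin{lemma}\label{largefields}
Let $T$ be a nonzero Noetherian ring, and let $\nu$ be an infinite cardinal such that $\nu^{\aleph_0}=\nu$ and $\nu<|T/M|$ for every maximal ideal $M$. Then $T$ is not a union of $\nu$ or fewer cosets of proper ideals.
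\end{lemma}

\begin{proof}
We may enlarge the given cosets to cosets of maximal ideals. Let $C$ be the set of maximal ideals that occur, and let $\mathcal J$ be the set of intersections of subsets of $C$, the empty intersection being $T$. By Lemma \ref{countable}, $|\mathcal J|\leq\nu$. For each $J\in\mathcal J$, use Zorn's Lemma to choose a subset $S_J\subseteq J$ that is maximal with the following property: for every $M\in C$ with $J\not\subseteq M$, the elements of $S_J$ are pairwise incongruent modulo $M$. Call $J$ \textit{large} if $|S_J|>\nu$.

We claim that for each $M_0\in C$ there is a large $J$ with $J\not\subseteq M_0$. Choose an additive subgroup $G$ of $T$ with $|G|\leq\nu$ such that
\begin{enumerate}
\item[(a)] $S_J\subseteq G$ whenever $J\in\mathcal J$ is not large, and
\item[(b)] every countable system of congruences $z\equiv g_n \pmod{M_n}$, with $g_n\in G$ and $M_n\in C$, that has a solution in $T$ has a solution in $G$.
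\end{enumerate}
Such a group is obtained by starting with the group generated by the sets in (a) and adjoining solutions in $\omega_1$ stages. At each stage there are at most $\nu^{\aleph_0}=\nu$ systems.

Since $|T/M_0|>\nu$, there is an element $t\notin G+M_0$. Let
\[
Z=\{M\in C\mid t\in G+M\},\qquad J=\bigcap_{M\in Z}M.
\]
By Lemma \ref{countable} and (b), there is a $g\in G$ with $t-g\in J$. As $t-g\notin M_0$, we have $J\not\subseteq M_0$. If $M\in C$ does not contain $J$, then $M\notin Z$, so $t-g$ is congruent modulo $M$ to no element of $G$. If $S_J$ were contained in $G$, we could therefore enlarge it by $t-g$. By (a), $J$ is large, which proves the claim.

Since $T$ is Noetherian, the sum of all large ideals is the sum of finitely many of them, say $J_1,\dots,J_r$. By the claim, no member of $C$ contains every $J_i$. Choose $s_i\in S_{J_i}$ successively so that $s_1+\dots+s_i$ lies in none of the given cosets of those $M\in C$ that do not contain $J_i$. This is possible because each such coset excludes at most one element of $S_{J_i}$. Given $M\in C$, let $i$ be the last index with $J_i\not\subseteq M$. Then $s_1+\dots+s_r\equiv s_1+\dots+s_i\pmod M$. Hence $s_1+\dots+s_r$ avoids all the given cosets.
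\end{proof}

Call a subset of $T$ \textit{thin} if it has finite intersection with every coset of every maximal ideal. Thin sets will take the place of residue field representatives.

\begin{lemma}\label{thin}
Under the hypotheses of Lemma \ref{largefields}, $T$ has a thin subset of cardinality $\nu^+$.
\end{lemma}

\begin{proof}
We choose $s_\alpha$ for $\alpha<\nu^+$ by recursion. Consider the ideals generated by finitely many differences $s_\beta-s_\gamma$ with $\beta,\gamma<\alpha$, including the zero ideal. Together they have at most $\nu$ minimal primes. By Lemma \ref{largefields}, we can choose $s_\alpha$ outside $s_\beta+P$ for all $\beta<\alpha$ and all of these primes $P$. In particular, the $s_\alpha$ are distinct.

Suppose that $s_{\alpha_0},s_{\alpha_1},\dots$ lie in one coset of a maximal ideal $M$, where $\alpha_0<\alpha_1<\cdots$. For $i\geq1$, the element $d_i=s_{\alpha_i}-s_{\alpha_0}$ lies in $M$ and in no minimal prime of $(d_1,\dots,d_{i-1})$. By induction, every prime containing $d_1,\dots,d_i$ has height at least $i$. This contradicts the finiteness of $\height M$.
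\end{proof}

\begin{proposition}\label{avoid}
Let $T$ be a nonzero Noetherian ring that is $uT$-adically complete for some $u\in T$. Let $\mu$ be an infinite cardinal with $\mu<|T/M|^{\aleph_0}$ for every maximal ideal $M$. Then $T$ is not a union of $\mu$ or fewer cosets of prime ideals that do not contain $u$.
\end{proposition}

\begin{proof}
Given thin sets $S_0,S_1,\dots$, define $\sigma\colon\prod_n S_n\to T$ by $\sigma(s)=\sum_n s_nu^n$. Let $P$ be a prime ideal with $u\notin P$, and let $M$ be a maximal ideal containing $P$. Note that $u\in M$. If $\sigma(s)\equiv\sigma(s')\pmod P$ and $s_i=s_i'$ for $i<n$, then cancelling $u^n$ shows that $s_n-s_n'\in P+uT\subseteq M$. Thus the sequences that $\sigma$ sends into a fixed coset of $P$ are branches of a finitely branching tree, and there are at most $2^{\aleph_0}$ of them. If every $S_n$ is $\{0,1\}$, there is at most one. This settles the case $\mu<2^{\aleph_0}$.

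Now suppose $\mu\geq2^{\aleph_0}$. It suffices to find thin sets with $\prod_n|S_n|>\mu$. Let $\theta$ be the least cardinal with $\theta^{\aleph_0}>\mu$. Then $\aleph_0<\theta\leq\mu^+$, and $\theta\leq|T/M|$ for all maximal ideals $M$. If $\rho<\theta$ is infinite, then $\nu=\rho^{\aleph_0}$ satisfies $\nu^{\aleph_0}=\nu\leq\mu$, and so $\nu<\theta$. By Lemma \ref{thin}, there is a thin set of cardinality greater than $\rho$.

If $\theta$ is a successor cardinal, we can therefore take $|S_n|\geq\theta$ for all $n$. If $\theta$ is a limit cardinal, then $\theta\leq\mu$. Its cofinality is countable, since otherwise every countable sequence in $\theta$ would be bounded, giving $\theta^{\aleph_0}\leq\theta\cdot\mu=\mu$. Choose infinite cardinals $\rho_0<\rho_1<\cdots$ with supremum $\theta$, and take $|S_n|\geq\rho_n$. Then $\prod_n|S_n|\geq\prod_n\rho_n=\theta^{\aleph_0}>\mu$, where the equality is \cite[Lemma 5.9]{jech}.
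\end{proof}

\subsection{The Characterization}

The main construction concerns a principal ideal $uT$. We choose a polynomial subring of $T$ that maps onto $T/uT$ and over which $T[1/u]$ is flat, and then we divide by $u$ wherever this is possible in $T$. General ideals are handled by repeating this construction finitely many times. The first lemma lets us adjoin one variable.

\begin{lemma}\label{onevariable}
Let $R\to S$ be a flat homomorphism of Noetherian rings and let $s\in S$. Suppose that $s+Q$ is transcendental over $R/\fp$ for every $\fp\in\Spec R$ and every $Q\in\Ass_S(S/\fp S)$. Then the homomorphism $R[Y]\to S$ sending $Y$ to $s$ is flat.
\end{lemma}

\begin{proof}
By flatness, each such $Q$ lies over $\fp$, so the hypothesis makes sense. It implies that $S\otimes_Rk(\fp)$ is torsion-free, and hence flat, over $k(\fp)[Y]$, where $k(\fp)$ is the residue field at $\fp$. We also have
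\[
\Tor_1^{R[Y]}(R[Y]/\fp R[Y],S)=\Tor_1^R(R/\fp,S)=0.
\]
Let $N\in\Spec S$ contract to $\fq$ in $R[Y]$ and to $\fp$ in $R$. The local flatness criterion \cite[Theorem 22.3]{matsumura}, applied to the ideal $\fp R[Y]_\fq$, shows that $S_N$ is flat over $R[Y]_\fq$.
\end{proof}

The next lemma is a variant of the Noetherian Flatness Theorem of Heinzer, Rotthaus and Wiegand \cite{hrw}, from which we take the idea of testing the Noetherian property by flatness after inverting one element.

\begin{lemma}\label{noetherian}
Let $T$ be a nonzero Noetherian ring that is $xT$-adically complete, where $x$ is regular. Let $D$ be a subring of $T[1/x]$ containing $x$ and $1/x$, and put $A_0=D\cap T$. Suppose that $T[1/x]$ is flat over $D$ and that $A_0\to T/xT$ is onto. Then $A=(1+xA_0)^{-1}A_0$ is a Noetherian subring of $T$ with $x\in\Jac(A)$, its $xA$-adic completion is $T$, and $A[1/x]$ is a localization of $D$.
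\end{lemma}

\begin{proof}
We have $A_0[1/x]=D$. Since $1/x\in D$, we have $x^nT\cap A_0=x^nA_0$, and since $T=A_0+xT$, we have $T=A_0+x^nT$. Therefore $A_0/x^nA_0=T/x^nT$ for all $n$.

We show that $\Tor_i^{A_0}(N,T)=0$ for every $A_0$-module $N$ and all $i>0$. If $xN=0$, then, as $x$ is regular on $A_0$ and on $T$, this module equals $\Tor_i^{A_0/xA_0}(N,T/xT)=0$. By filtering and taking direct limits, we get the vanishing whenever each element of $N$ is killed by a power of $x$. For arbitrary $N$, this applies to the kernel and the cokernel of $N\to N[1/x]$. The vanishing also holds for $N[1/x]$, because $T[1/x]$ is flat over $D$. The long exact sequences now give it for $N$.

The elements of $1+xA_0$ are units of $T$. So $A$ is a subring of $T$, the ring $T$ is flat over $A$, we have $x\in\Jac(A)$, and $A/x^nA=T/x^nT$ for all $n$. In particular, every maximal ideal of $A$ generates a proper ideal of $T$. Thus $T$ is faithfully flat over $A$, and it follows that $A$ is Noetherian.
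\end{proof}

\begin{proposition}\label{principal}
Let $R$ be an admissible ring with prime subring $\Pi$, and let $u\in\Jac(R)$ be regular. Then $(R,uR)$ is equivalent to a pair $(A,xA)$ with the following properties:
\begin{enumerate}
\item[(i)] $A$ is a domain and $|A|\leq|R|$,
\item[(ii)] $A$ contains a polynomial ring $\Pi[X]$, where $X$ is an infinite set of variables with $x\in X$, and $A[1/x]$ is a localization of $\Pi[X]$, and
\item[(iii)] $A[1/x]$ is a regular UFD.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be the $uR$-adic completion of $R$. Then $u$ is regular in $T$, and $S=T[1/u]$ is nonzero and flat over $\Pi$. The cardinal $\lambda=|R|$ is infinite because $R$ has a regular nonunit. Write $R=\{r_\alpha\mid 0<\alpha<\lambda\}$. We will choose
\[
x_0\in u+u^2T,\qquad x_\alpha\in r_\alpha+uT\quad(0<\alpha<\lambda)
\]
so that, for every finite set $F\subseteq\lambda$, the map from the polynomial ring $\Pi_F=\Pi[Y_\beta\mid\beta\in F]$ to $S$ given by $Y_\beta\mapsto x_\beta$ is flat.

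Suppose this has been done for the indices below $\alpha$. Consider all triples $(F,\fp,Q)$, where $F$ is a finite set of indices below $\alpha$, $\fp\in\Spec\Pi_F$, and $Q\in\Ass_S(S/\fp S)$. Each $\Pi_F$ is a countable Noetherian ring, so there are at most $\mu=\max(|\alpha|,\aleph_0)$ triples. For each triple, only countably many elements of the domain $S/Q$ are algebraic over $\Pi_F/\fp$. Write the desired element as $x_\alpha=r_\alpha+ut$, or as $u+u^2t$ if $\alpha=0$. Since $u\notin Q$, requiring $x_\alpha+Q$ to be transcendental over $\Pi_F/\fp$ excludes $t$ from countably many cosets of $Q\cap T$. The rings $R$ and $T$ have the same residue fields at maximal ideals, so (A2) gives $\mu<|T/M|^{\aleph_0}$ for every maximal ideal $M$ of $T$. By Proposition \ref{avoid}, some $t\in T$ meets all the requirements. Lemma \ref{onevariable} shows that $\Pi_{F\cup\{\alpha\}}\to S$ is flat for every $F$, and the recursion continues.

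Passing to the union, $S$ is flat over $\Pi[Y_\alpha\mid\alpha<\lambda]$. A flat map from a domain to a nonzero ring is injective, so the elements $x_\alpha$ form a set $X$ of $\lambda$ independent variables over $\Pi$. Put $x=x_0$, and note that $xT=uT$. Since $X$ maps onto $T/xT$, Lemma \ref{noetherian} applies to $D=\Pi[X][1/x]$. It gives a pair $(A,xA)$, equivalent to $(R,uR)$, that satisfies (i) and (ii).

As a localization of $\Pi[X]$, the ring $A[1/x]$ is a UFD. Let $\fp$ be a prime of $A$ with $x\notin\fp$. The maximal ideal of $A_\fp$ is generated by finitely many elements of $\Pi[X]$, and these lie in some $\Pi_F$. Then $(\Pi_F)_{\fp\cap\Pi_F}\to A_\fp$ is a flat local map from a regular local ring, and its closed fiber is a field. Hence $A_\fp$ is regular \cite[Theorem 23.7]{matsumura}.
\end{proof}

Now let $(R,I)$ be a pair with $R$ admissible, and let $u\in I$ be regular. Take $A$ and $x$ from Proposition \ref{principal}, and let $\fa\supseteq xA$ be the ideal corresponding to $I$. We call $(A,\fa)$ a \textit{modification of $(R,I)$ along $u$}. It is equivalent to $(R,I)$ by Lemma \ref{transfer}(i). Since $A$ is a domain, it is admissible, and it can be modified again along any nonzero element of $\fa$.

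\begin{lemma}\label{shrink}
In this situation, suppose that $R$ is regular outside $V(J)$, where $J\subseteq I$. Let $\fb\subseteq\fa$ be the ideal of $A$ corresponding to $J+uR$. Then $A$ is regular outside $V(\fb)$.
\end{lemma}

\begin{proof}
Let $\fp$ be a prime of $A$ not containing $\fb$. If $x\notin\fp$, use Proposition \ref{principal}(iii). If $x\in\fp$, then $\fp$ corresponds to a prime of $R$ that contains $u$ but not $J$, and we use Lemma \ref{transfer}(ii).
\end{proof}

\begin{lemma}\label{domainlemma}
Let $(R,I)$ be a pair such that $R$ is admissible and $I$ contains a regular element. Then some finite nonempty sequence of modifications leads to a pair $(A,\fa)$ such that $A$ is regular outside $V(\fa)$.
\end{lemma}

\begin{proof}
After one modification we have a pair $(A,\fa)$, with $A$ a domain, and an ideal $\fb\subseteq\fa$ such that $A$ is regular outside $V(\fb)$. Suppose that $\fa/\fb$ is nonzero and is generated by the images of $a_1,\dots,a_r\in\fa\setminus\fb$. Modify along $a_1$. By Lemma \ref{shrink}, we obtain data $A',\fa',\fb'$ of the same kind in which $\fa'/\fb'\cong\fa/(\fb+a_1A)$ is generated by $r-1$ elements. After at most $r$ steps the two ideals agree.
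\end{proof}

We can now prove the main theorem of this section.

\begin{theorem}\label{iffdomain}
Let $T$ be a Noetherian ring that is complete with respect to a nonzero proper ideal $I$. Then $(T,I)$ is a completion of a Noetherian domain if and only if
\begin{enumerate}
\item[(i)] $T$ is admissible, and
\item[(ii)] $I$ contains a regular element.
\end{enumerate}
In this case, $(T,I)$ is equivalent to a pair $(A,\fa)$ in which $A$ is a domain that is regular outside $V(\fa)$.
\end{theorem}

\begin{proof}
Sufficiency and the last statement follow from Lemma \ref{domainlemma}. Conversely, suppose that $(T,I)$ is the completion of a Noetherian domain $A$ at an ideal $\fa$. Then (i) holds by Lemma \ref{cardinality}. The ideal $\fa$ is nonzero, and its nonzero elements are regular in $T$ by flatness, so (ii) holds.
\end{proof}

\begin{remark}
A Noetherian domain is normal exactly when its localizations of depth one are regular. So, by Lemma \ref{transfer}(ii), $(T,I)$ is a completion of a Noetherian normal domain if and only if (i) and (ii) hold and $T_P$ is regular for every $P\in V(I)$ with $\dep T_P=1$. $\clubsuit$
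\end{remark}

\section{Characterizing Ideal-Adic Completions of Noetherian UFDs}

\subsection{Background}

Heitmann \cite[Theorems 1 and 8]{heitmann93} showed that the completions of local UFDs are the fields, the complete discrete valuation rings, and the complete local rings of depth at least two that satisfy (A1). In \cite{heitmann94} he constructed such UFDs with an isolated singularity. His construction preserves unique factorization through a transfinite chain of subrings. We will instead obtain it in a single last step, using Nagata's criterion.

\begin{theorem}\textnormal{(\cite[Theorem 20.2]{matsumura})}\label{nagatacriterion}
Let $\pi_1,\dots,\pi_m$ be prime elements of a Noetherian domain $A$. If $A[1/(\pi_1\cdots\pi_m)]$ is a UFD, then $A$ is a UFD.
\end{theorem}

\subsection{The Characterization}

Our plan is to find a product of prime elements in the ideal $\fa$ of Lemma \ref{domainlemma}, and then to modify once more along that product.

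\begin{lemma}\label{ufdlemma}
Let $(R,I)$ be a pair such that $R$ is admissible, $I$ contains a regular element, and every $P\in V(I)$ with $\dep R_P=1$ is principal. Then $(R,I)$ is equivalent to a pair $(A',\fa')$ such that $A'$ is a UFD, $A'$ is regular outside $V(\fa')$, and $|A'|\leq|R|$.
\end{lemma}

\begin{proof}
Let $(A,\fa)$ be given by Lemma \ref{domainlemma}. Since it results from a modification, there are $x\in\fa$ and $\Pi[X]\subseteq A$ as in Proposition \ref{principal}(ii). By Lemma \ref{transfer}, every $\fp\in V(\fa)$ with $\dep A_\fp=1$ is principal.

We first show that $\fa$ contains a product $w$ of prime elements. By removing prime factors one at a time, write $\fa=f_1\cdots f_r\fc$, where $r\geq0$, the $f_i$ are prime elements, and the ideal $\fc$ lies in no principal prime ideal. The process stops because the ideals $(x/(f_1\cdots f_i))A$ form a strictly ascending chain. If $\fc=A$, take $w=f_1\cdots f_r$.

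Suppose that $\fc\neq A$. If an associated prime $\fp$ of $A/xA$ contained $\fc$, then we would have $\fp\supseteq\fa$ and $\dep A_\fp=1$, so $\fp$ would be principal. This is excluded by the choice of $\fc$. Hence there is a $v\in\fc$ that is regular on $A/xA$. Write $v=a/s$, where $a,s\in\Pi[X]$ and $s$ is a unit of $A[1/x]$. Choose $y\in X\setminus\{x\}$ occurring in neither $a$ nor $s$, and put
\[
g=v+xy\in\fc.
\]
Then $g$ is a nonzero nonunit, and we claim that it is prime. Let $E=\Pi[X\setminus\{y\}][1/(sx)]$. The ring $A[1/x]$ is a localization of $E[y]$, and $E[y]/(g)\cong E$. So $(A/gA)[1/x]$ is a domain or zero. Moreover, $x$ is regular on $A/gA$. Indeed, if $xb=gc$ with $b,c\in A$, then $vc\in xA$, so $c\in xA$ and $b\in gA$. Thus the nonzero ring $A/gA$ embeds in $(A/gA)[1/x]$, which proves the claim. Take $w=f_1\cdots f_rg$.

Let $(A',\fa')$ be a modification of $(A,\fa)$ along $w$, with $(A',x'A')$ equivalent to $(A,wA)$. Then $|A'|\leq|R|$, and $A'$ is regular outside $V(\fa')$ by Lemma \ref{shrink}. The minimal primes of $wA$ are principal. By Lemma \ref{transfer}(iii), the minimal primes of $x'A'$ are principal too, say with generators $\pi_1,\dots,\pi_m$. The ring $A'[1/(\pi_1\cdots\pi_m)]=A'[1/x']$ is a UFD by Proposition \ref{principal}(iii), so $A'$ is a UFD by Theorem \ref{nagatacriterion}.
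\end{proof}

\begin{theorem}\label{iffufd}
Let $T$ be a Noetherian ring that is complete with respect to a nonzero proper ideal $I$. Then $(T,I)$ is a completion of a Noetherian UFD if and only if
\begin{enumerate}
\item[(i)] $T$ is admissible,
\item[(ii)] $I$ contains a regular element, and
\item[(iii)] every prime ideal $P\supseteq I$ with $\dep T_P=1$ is principal.
\end{enumerate}
In this case, $(T,I)$ is equivalent to a pair $(A,\fa)$ in which $A$ is a UFD that is regular outside $V(\fa)$.
\end{theorem}

\begin{proof}
Sufficiency and the last statement follow from Lemma \ref{ufdlemma}. Conversely, suppose that $(T,I)$ is the completion of a Noetherian UFD $A$ at $\fa$. After localizing at $1+\fa$, we may assume that $(A,\fa)$ is a pair. Theorem \ref{iffdomain} gives (i) and (ii). Let $\fp$ be a prime of $A$ with $\dep A_\fp=1$, and choose a prime element $f\in\fp$. Then $\fp$ is associated to the domain $A/fA$, so $\fp=fA$. Condition (iii) now follows from Lemma \ref{transfer}.
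\end{proof}

\begin{remark}
Conditions (ii) and (iii) hold whenever $I$ contains a regular sequence of length two. When $T$ is local and $I$ is its maximal ideal, (A2) is automatic, and Theorems \ref{iffdomain} and \ref{iffufd} reduce to the theorems of Lech and Heitmann. $\clubsuit$
\end{remark}

\section{Characterizing Homomorphic Images of Noetherian UFDs}

\subsection{The Characterization}

Equivalent pairs $(R,I)$ and $(A,\fa)$ satisfy $R/I\cong A/\fa$. Since $I$ is now arbitrary, we can prescribe this quotient.

\begin{theorem}\label{quotient}
\begin{enumerate}
\item[(i)] Let $B$ be a Noetherian domain. Then there are a Noetherian UFD $A$ and a prime element $x\in\Jac(A)$ such that $A/xA\cong B$ and $A[1/x]$ is regular.
\item[(ii)] Let $B$ be an admissible ring, for example a connected Noetherian ring that contains a field or is torsion-free over $\ZZ$, and let $n\geq2$. Then there are a Noetherian UFD $A$ and a regular sequence $x_1,\dots,x_n\in\Jac(A)$ such that $A/(x_1,\dots,x_n)\cong B$ and $A$ is regular outside $V(x_1,\dots,x_n)$. In particular, $A$ satisfies $(R_{n-1})$ and $(S_n)$.
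\end{enumerate}
In both cases, taking $n=1$ in \textnormal{(i)}, we have $\dim A=\dim B+n$, the ring $A$ is local if $B$ is local, and $A$ can be chosen with $|A|\leq\max(|B|,\aleph_0)$.
\end{theorem}

\begin{proof}
We treat both parts together. In each, $B$ is admissible by hypothesis or by Lemma \ref{cardinality}. Let $R$ be the localization of the polynomial ring $B[z_1,\dots,z_n]$ at $1+(z_1,\dots,z_n)$, and let $I=(z_1,\dots,z_n)R$. Then $(R,I)$ is a pair with $R/I=B$. The ring $R$ is flat over $B$ and has cardinality $\max(|B|,\aleph_0)$, so it is admissible. For $P\in V(I)$ we have
\[
\dep R_P=n+\dep B_{P/I}.
\]
In (ii) this is never one. In (i) it is one only for the principal ideal $P=z_1R$. So Lemma \ref{ufdlemma} gives a pair $(A,\fa)$ equivalent to $(R,I)$, where $A$ is a UFD that is regular outside $V(\fa)$ and $|A|\leq|R|$.

We have $A/\fa\cong B$. By Lemma \ref{transfer}, $\fa$ is generated by $n$ elements and $\dep A_\fp\geq n$ for all $\fp\in V(\fa)$. Thus $\fa$ has grade $n$. Since $\fa\subseteq\Jac(A)$, these generators form a regular sequence \cite[Theorems 16.5 and 16.8]{matsumura}. The remaining assertions follow because every maximal ideal of $A$ contains $\fa$.
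\end{proof}

\begin{corollary}\label{iffquotient}
For a nonzero Noetherian ring $B$, the following are equivalent:
\begin{enumerate}
\item[(i)] $B$ is a homomorphic image of a Noetherian UFD.
\item[(ii)] $B$ is a homomorphic image of a Noetherian domain.
\item[(iii)] $B$ satisfies \textnormal{(A2)}, and $B$ has prime characteristic or is a homomorphic image of a Noetherian ring that is torsion-free over $\ZZ$.
\end{enumerate}
If $B$ contains a field or is torsion-free over $\ZZ$, these conditions are equivalent to \textnormal{(A2)} alone.
\end{corollary}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma \ref{cardinality}(i). If (iii) holds, then $B=R/J$ for a Noetherian ring $R$ satisfying (A1). The $J$-adic completion of $R$ maps onto $B$ and is admissible by Lemma \ref{cardinality}(ii). Applying Theorem \ref{quotient}(ii) to it gives (i). For the last statement, note that a ring containing a field has prime characteristic or is torsion-free over $\ZZ$.
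\end{proof}

\subsection{An Obstruction in Mixed Characteristic}

The failure of (A2) gives familiar examples of Noetherian rings that are not homomorphic images of Noetherian domains, such as $\mathbb F_2\times K$ for a field $K$ with $|K|>2^{\aleph_0}$. These are disconnected. Since every complete local ring is a homomorphic image of a regular local ring, one might expect the second requirement in Corollary \ref{iffquotient}(iii) to be automatic for local rings. We show that it is not, by arranging for a formal fiber to be an algebra that cannot be deformed out of characteristic $p$. Such algebras were found by Jelisiejew.

\begin{theorem}\textnormal{(\cite[Theorem 1.3 and its proof]{jelisiejew})}\label{nonlift}
For each prime number $p$, there are a perfect field $k_0$ of characteristic $p$ and a nonzero finite algebra $\Phi=k_0[y_1,\dots,y_{16}]/J$, with $J$ homogeneous, such that $p=0$ on an open neighborhood of the corresponding point of the Hilbert scheme of points of $\mathbb A^{16}_{\ZZ}$.
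\end{theorem}

This is the case of the singularity type of $\Spec\mathbb F_p$ in \cite{jelisiejew}; the ground field can be made perfect by extending it. We use the following consequence.
\begin{quote}
$(*)$ Let $\Lambda$ be an Artinian local ring with residue field $L\supseteq k_0$. If there is a flat $\Lambda$-algebra $S$ with $S\otimes_\Lambda L\cong\Phi\otimes_{k_0}L$ as $L$-algebras, then $p\Lambda=0$.
\end{quote}
Indeed, such an $S$ is finite over $\Lambda$ and is generated by lifts of the $y_i$. It therefore defines a map from $\Spec\Lambda$ to the Hilbert scheme, and this map factors through the given neighborhood.

\begin{lemma}\label{stuck}
For each prime number $p$, there is a one-dimensional local domain $B_0$ of characteristic $p$ with the following property: if $A$ is a Noetherian ring and $A/\fp\cong B_0$, then $pA_\fp=0$.
\end{lemma}

\begin{proof}
Take $k_0$ and $\Phi$ from Theorem \ref{nonlift}. Let $k=k_0(c_{ij}\mid 1\leq i\leq16,\ j\geq1)$, where the $c_{ij}$ are indeterminates. Put $L=k((t))$ and $\tau_i=\sum_{j\geq1}c_{ij}t^j$.

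The absolute differentials $dc_{ij}$, $dt$ and $d\tau_i$ are linearly independent in $\Omega_L$. To see this, let $\partial/\partial c_{ij}$ act on $L$ coefficient by coefficient. Pairing a linear relation with this derivation, for $j$ large, shows that the coefficient of $d\tau_i$ is zero. The derivations $\partial/\partial c_{ij}$ and $d/dt$ then show that the other coefficients are zero. Since $k_0$ is perfect, it follows that the elements $c_{ij},t,\tau_i$ are algebraically independent over $k_0$. It also follows that $L$ is separable over $k(t,\tau_1,\dots,\tau_{16})$ \cite[Theorem 26.6]{matsumura}.

Let $T=\Phi\otimes_{k_0}k[[t]]$, a complete local ring of dimension one. Then $T[1/t]=\Phi\otimes_{k_0}L$ is an Artinian local ring with residue field $L$. It contains the field
\[
K=k(t,\tau_1+y_1,\dots,\tau_{16}+y_{16}),
\]
which maps isomorphically onto $k(t,\tau_1,\dots,\tau_{16})\subseteq L$. Put $B_0=K\cap T$. Since $\tau_i+y_i\equiv y_i\pmod{tT}$, the ring $B_0$ maps onto $T/tT$. The elements of $1+tB_0$ are already units of $B_0$. By Lemma \ref{noetherian} with $D=K$, the ring $B_0$ is a one-dimensional local domain with completion $T$, and $B_0[1/t]=K$.

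Now suppose that $A/\fp\cong B_0$. After localizing, we may assume that $A$ is local. Let $\widehat A$ be its completion, so that $\widehat A/\fp\widehat A=T$. Fix $m\geq1$, and put
\[
\Lambda_0=A_\fp/\fp^mA_\fp,\qquad S=\widehat A\otimes_A\Lambda_0.
\]
Then $S$ is flat over $\Lambda_0$, and $S/\fp S=T\otimes_{B_0}K=\Phi\otimes_{k_0}L$. In particular, $S$ has a nilpotent maximal ideal with residue field $L$.

There is a flat local $\Lambda_0$-algebra $\Lambda$, necessarily Artinian, with $\Lambda/\fp\Lambda=L$ \cite[$0_{\mathrm{III}}$, 10.3.1]{ega}. As $L$ is separable over $K$, the ring $\Lambda$ is formally smooth over $\Lambda_0$ \cite[$0_{\mathrm{IV}}$, 19.6.1 and 19.7.1]{ega}. So $\Lambda\to L$ lifts to a $\Lambda_0$-algebra map $\Lambda\to S$. Since $\Tor_1^\Lambda(L,S)=\Tor_1^{\Lambda_0}(K,S)=0$, the ring $S$ is flat over $\Lambda$.

The resulting $L$-algebra structure on $S\otimes_\Lambda L=\Phi\otimes_{k_0}L$ is given by some section $\sigma\colon L\to\Phi\otimes_{k_0}L$ of the residue map. For $l\in L$, the difference $\sigma(l)-l$ lies in the nilpotent maximal ideal. Taking high $p$-power roots shows that $\sigma$ is the identity on $k_0$. Thus $\varphi\otimes l\mapsto\varphi\,\sigma(l)$ is a well-defined endomorphism of $\Phi\otimes_{k_0}L$. It induces the identity on the associated graded ring, so it is an isomorphism from the usual $L$-algebra structure to the one given by $\sigma$.

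By $(*)$, we have $p\Lambda=0$, and so $p\Lambda_0=0$ by faithful flatness. As $m$ was arbitrary, Krull's Intersection Theorem gives $pA_\fp=0$.
\end{proof}

\begin{theorem}\label{counter}
For each prime number $p$, there is a reduced one-dimensional local ring of residue characteristic $p$ that is not a homomorphic image of any Noetherian domain.
\end{theorem}

\begin{proof}
Let $B_0$ be as in Lemma \ref{stuck}, with residue field $k$. Let $V$ be a discrete valuation ring of characteristic zero with residue field $k$ \cite[Theorem 29.1]{matsumura}, and let $B=B_0\times_kV$. The two projections of $B$ are onto and their kernels intersect in zero, so $B$ is Noetherian, reduced and one-dimensional. It is local with residue field $k$. Suppose that a Noetherian domain $A$ maps onto $B$. Since $A$ maps onto $V$, we have $p\neq0$ in $A$. Since $A$ maps onto $B_0$, Lemma \ref{stuck} shows that $p=0$ in a localization of $A$ at a prime ideal. This is impossible in a domain.
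\end{proof}

\section{Prime Spectra of Noetherian UFDs}

We end by returning to chains of prime ideals. Recall from \cite{colbert} that an embedding of posets is \textit{saturated} if it preserves covering relations. The next corollary shows that, in the embedding question of \cite{bonat}, unique factorization imposes no restriction beyond those that hold for all Noetherian domains.

\begin{corollary}\label{posets}
Let $X$ be a poset of any cardinality.
\begin{enumerate}
\item[(i)] $X$ is isomorphic to the spectrum of a Noetherian domain if and only if it is isomorphic to $V(\fp)$ for a height one prime ideal $\fp$ of a Noetherian UFD.
\item[(ii)] If $X$ has a saturated embedding into the spectrum of a Noetherian domain, or of any admissible ring, then for every $n$ it has a saturated embedding into the spectrum of a Noetherian UFD satisfying $(R_n)$ and $(S_n)$. The UFD can be taken to be local if the given ring is local, and countable if the given ring is countable.
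\end{enumerate}
\end{corollary}

\begin{proof}
A surjection $A\to B$ identifies $\Spec B$ with an upward closed subset of $\Spec A$, and the inclusion of such a subset is saturated. Both statements therefore follow from Theorem \ref{quotient}.
\end{proof}

Combined with Heitmann's theorem for domains \cite{heitmann79}, part (ii) gives the theorem of Colbert and Loepp on finite posets in UFDs, with the added conditions $(R_n)$ and $(S_n)$. Likewise, Theorem \ref{quotient}(i) turns any noncatenary local domain of dimension three into a noncatenary local UFD of dimension four, which is the least possible dimension.

\begin{example}
Let $(T,M)$ be a complete local ring of depth at least two that satisfies (A1) and has a minimal prime $P$ with $2<\dim(T/P)<\dim T$. By \cite[Lemma 3.5]{avery}, there is a prime $Q$ with $\dim(T/Q)=1$, $\dep T_Q\geq2$ and $\height Q+1<\dim T$. Since $T$ is $Q$-adically complete and $V(Q)=\{Q,M\}$, Theorem \ref{iffufd} applies with $I=Q$. We obtain a local UFD $A$ with completion $T$ and a prime ideal $\fa$ such that
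\[
\height\fa+\dim(A/\fa)=\height Q+1<\dim A.
\]
So $A$ is noncatenary. This recovers the existence half of \cite[Theorem 3.7]{avery}, and it shows in addition that $A$ can be taken to be regular at all but at most two of its prime ideals.
\end{example}

\end{document}
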